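# Triangles, secants, and the action of the higher-dimensional Voisin maps on zero-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai proved that the Voisin self-map of the variety of planes in a general cubic eightfold acts by $-8$ on zero-cycles of degree zero. We give a short proof using elementary intersection theory. Its first step also gives Bai's formulas for the degree of the Voisin map on $r$-planes and for its action on the volume form. A final section, not needed for these proofs, establishes Bai's conjecture that the map acts by $(-2)^{r+1}$ on zero-cycles of degree zero for every $r\ge2$.

## 1. Results

Fix $r\ge 0$ and a complex vector space $V$ of dimension $v=\binom{r+3}{2}$. Let $f$ be a general cubic form on $V$, let $Y\subset\mathbb P(V)$ be its zero locus, and let $X$ be the variety of $r$-planes in $Y$. Then $X$ is smooth and connected, with trivial canonical bundle. For a general $r$-plane $P\subset Y$, a unique $(r+1)$-plane cuts out on $Y$ a cycle of the form $2P+P'$. The *Voisin map* $\Psi:X\dashrightarrow X$ sends $P$ to $P'$ [V1]. It acts on Chow groups through the closure of its graph.

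**Theorem A.** For $r\ge0$ and $\omega\in H^0(X,K_X)$, we have $\Psi^*\omega=(-2)^{r+1}\omega$. The degree of $\Psi$ is $4^{r+1}$.

**Theorem B.** For $r\ge2$ and $z\in CH_0(X)_{\rm hom}$, we have, with integer coefficients,
$$\Psi_*z=(-2)^{r+1}z.$$
In particular, $\Psi_*z=-8z$ when $X$ is the variety of planes in a general cubic eightfold.

### Previous work

For $r=1$, Theorem A is due to Voisin [V1]. In that case $\Psi_*$ has both eigenvalues $4$ and $-2$ on $CH_0(X)_{\rm hom}$ [SV, Theorem 21.9], so Theorem B needs $r\geq 2$.

Bai [B] proved Theorem A for all $r$ and Theorem B for $r=2$, and conjectured Theorem B for all $r\ge2$. I know of no other proof for $r=2$, and of none for $r\ge3$. Bai's proof for $r=2$ has five parts:

1. Theorem A, obtained from the differential of $\Psi$ at a fixed point.
2. A decomposition of the graph of $\Psi$, obtained by spreading over the universal family.
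3. A computation of $CH_1$ of the variety of lines of $Y$, using quadric bundles over the variety of $3$-planes.
4. A proof that the fixed locus is a constant cycle subvariety, by specializing a relation on hyper-Kähler fourfolds to four-nodal cubic fourfolds.
5. A computer calculation of the class of the fixed locus.

### What is new

Sections 3 and 4 replace these five parts by two direct computations.

* **Triangles.** On the scheme of triangles of $r$-planes with one side fixed, three divisor classes satisfy $\xi_2=l-2\xi_1$. The $(r+1)$-st power of this identity is an explicit formula for $[\Psi(x)]-(-2)^{r+1}[x]$. It implies Theorem A. It also reduces Theorem B to the constancy of one class: that of the dual space $P^\vee$ in the variety of $(r-1)$-planes of $Y$.
* **Secants.** For $r=2$, the class $2[P^\vee]$ can be computed from $[P]\in CH_2(Y)$ by taking secant lines.

It remains to know that all planes have the same class in $CH_2(Y)_{\mathbb Q}$. This is a theorem of Otwinowska [O], which Bai also uses. We include its short proof.

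Section 5 proves the new cases $r\ge3$ of Theorem B.

## 2. Notation and standard facts

We use the following published results.

**Linear spaces** [DM, Théorèmes 2.1 and 3.4]. Consider the scheme of $m$-planes in a subscheme of $\mathbb P^n$ defined by $c$ equations of degrees $d_i$. Put
$$\delta=(m+1)(n-m)-\sum_i\tbinom{d_i+m}{m},\qquad \delta_-=\min(\delta,\,n-2m-c).$$
If $\delta_-\ge0$, this scheme is nonempty. For general equations it is then smooth of dimension $\delta$, and has the rational cohomology of the Grassmannian in degrees $<\delta_-$.

**Mumford–Bloch–Srinivas** ([BS], [V2, §10.2]). Let $\Gamma\in CH^{N}(X\times X)$, where $N=\dim X$. If all the classes $\Gamma_*[x]$ are supported on one fixed divisor, then $\Gamma^*$ kills $H^0(X,K_X)$.

**Roitman** [R]. If $H^1(X,\mathbb Q)=0$, then $CH_0(X)$ is torsion-free. By [DM], this applies to our $X$ for $r\ge1$.

**Localized top Chern classes** [F, §14.1]. We write $e(K)$ for the top Chern class of a vector bundle $K$. A section of $K$ on a smooth variety $M$, with zero scheme $Z$, defines a map $CH_d(M)\to CH_{d-\operatorname{rk}K}(Z)$ refining multiplication by $e(K)$. We call the image $[Z]^{\rm vir}$ of $[M]$ the *virtual class*. It is compatible with restriction to open sets and with Gysin maps, and it equals $[Z]$ where $Z$ has the expected dimension.

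### Flags

For $0\le j\le r+1$, let $G_j\subset\operatorname{Gr}(j,V)$ be the variety of $j$-dimensional vector subspaces on which $f$ vanishes. It is smooth of the expected dimension, and $X=G_{r+1}$. For $x\in X$, let $E_x\subset V$ be the corresponding subspace and put
$$\gamma_j(x)=[\operatorname{Gr}(j,E_x)]\in CH_*(G_j).$$
For $i<j$ we have the flag variety and its projections
$$G_i\xleftarrow{\ q\ }G_{i,j}=\{I\subset A:\ \dim I=i,\ A\in G_j\}\xrightarrow{\ p\ }G_j.$$
We denote a variable subspace and its tautological bundle by the same letter, and set
$$K(I,A)=\ker(\operatorname{Sym}^3A^*\to\operatorname{Sym}^3I^*).$$
Inside the Grassmann bundle $\operatorname{Gr}(j-i,V/I)$ over $G_i$, the variety $G_{i,j}$ is the zero scheme, of the expected codimension, of the section $f|_A$ of $K(I,A)$. Consequently:

> **(2.1)** The class $q^*\gamma_i(x)$ is the virtual class of the zero scheme of $f|_A\in K(I,A)$ on
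> $$M_{i,j}=\{(I,A)\in\operatorname{Gr}(i,E_x)\times\operatorname{Gr}(j,V): I\subset A\}.$$

### The Voisin map

For $E=E_x$, consider the linear map
$$d_x:V/E\to\operatorname{Sym}^2E^*,\qquad y\mapsto(\partial_yf)|_E.$$
Its source has dimension one more than its target. Let $X^\circ\subset X$ be the open set where $\ker d_x$ is a line $W_x/E$ and $f|_{W_x}\ne0$. On $X^\circ$ we have $f|_{W_x}=\lambda^2\lambda'$, with $\ker\lambda=E_x$ and $\ker\lambda'=E_{\Psi(x)}$.

The set $X^\circ$ is dense. Indeed, the variety of pairs $(f,E)$ with $f|_E=0$ is irreducible. Both conditions hold for $f=y_0^3+\sum_{i\ge1}y_iQ_i$, where the $y_i$ are equations of $E$ and the $Q_i$ restrict to a basis of $\operatorname{Sym}^2E^*$.

If $x\in X^\circ$, then $f$ vanishes on no $(r+2)$-dimensional space $W\supset E_x$, since such a $W$ would equal $W_x$.

## 3. The triangle formula

Let $l\in CH^1(X)$ be the Plücker class, and let $\zeta=c_1(I^*)$ on $G_{r,r+1}$. The next formula is an explicit counterpart of [B, Theorem 3.1].

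**Proposition 1.** For $r\ge0$ and $x\in X^\circ$, we have in $CH_0(X)$
$$[\Psi(x)]=(-2)^{r+1}[x]+\sum_{i=0}^{r}\binom{r+1}{i}(-2)^i\;l^{\,r+1-i}\cdot p_*\big(\zeta^i\cdot q^*\gamma_r(x)\big).\tag{3.1}$$

*Proof.* Put $E_0=E_x$ and $E'=E_{\Psi(x)}$. Let
$$M=\{(W,E_1):E_0\subset W\supset E_1,\ \dim W=r+2,\ \dim E_1=r+1\}.$$
This is a $\mathbb P^{r+1}$-bundle over $\mathbb P(V/E_0)$. Write $f|_W=\lambda_0Q$, where $\lambda_0:W\to W/E_0$ is the projection and $Q$ is the residual quadric. Let $T\subset M$ be the zero scheme of
$$Q|_{E_1}\in (W/E_0)^*\otimes\operatorname{Sym}^2E_1^*.$$
Its expected dimension is $r+1$.

On $T$ there is a unique factorization
$$f|_W=\lambda_0\lambda_1\lambda_2,\qquad \lambda_2:W\to (W/E_0)^*\otimes(W/E_1)^*,$$
where $\lambda_1:W\to W/E_1$ is the projection. Since $f|_W$ is nowhere zero, $\lambda_2$ is surjective. Let $E_2$ be its kernel. Thus $T$ is the scheme of triangles $(W;E_0,E_1,E_2)$ with first side $E_0$, and exchanging $E_1$ and $E_2$ is an involution of this scheme. Let $\pi:T\to X$ send a triangle to $E_1$.

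*A linear relation.* Put $\xi_i=c_1(W/E_i)$. The target of $\lambda_2$ shows that $\xi_0+\xi_1+\xi_2=0$. Since $E_0$ is a trivial bundle, $\pi^*l=-c_1(E_1)=\xi_1-\xi_0$. Hence
$$\xi_2=\pi^*l-2\xi_1.\tag{3.2}$$

*The top powers.* The map $E_0\to W/E_1$ is a section of $(W/E_1)^{\oplus(r+1)}$. Its zero scheme in $M$ is $\{E_1=E_0\}\cong\mathbb P(V/E_0)$, on which $T$ is cut out by the linear equations $d_x=0$. So its zero scheme in $T$ is the single reduced point
$$t_1=(W_x;E_0,E_0,E').$$
By the involution, the zero scheme of $E_0\to W/E_2$ is the single reduced point
$$t_2=(W_x;E_0,E',E_0).$$
Every component of $T$ has dimension at least $r+1$, and each of these reduced points is cut out by $r+1$ equations. Therefore $T$ is smooth of dimension $r+1$ at both points, and
$$\xi_1^{r+1}\cap[T]^{\rm vir}=[t_1],\qquad \xi_2^{r+1}\cap[T]^{\rm vir}=[t_2].$$
We have $\pi(t_1)=x$ and $\pi(t_2)=\Psi(x)$. Raising (3.2) to the power $r+1$ and pushing forward gives
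$$[\Psi(x)]=(-2)^{r+1}[x]+\sum_{i=0}^r\binom{r+1}{i}(-2)^i\;l^{\,r+1-i}\cdot\pi_*\big(\xi_1^i\cap[T]^{\rm vir}\big).$$

*The remaining terms.* Where $E_1\ne E_0$, the formulas $I=E_0\cap E_1$ and $W=E_0+E_1$ identify $M$ with $M_{r,r+1}$. The isomorphism $W/E_0\cong E_1/I$ identifies the section $Q|_{E_1}$ with
$$f|_{E_1}\in K(I,E_1)=(E_1/I)^*\otimes\operatorname{Sym}^2E_1^*.$$
The isomorphism $W/E_1\cong E_0/I$ identifies $\xi_1$ with $\zeta$. By (2.1), the classes
$$\pi_*(\xi_1^i\cap[T]^{\rm vir})\quad\text{and}\quad p_*(\zeta^i\cdot q^*\gamma_r(x))$$
therefore agree on $X\smallsetminus\{x\}$. For $i\le r$ they have dimension $r+1-i>0$, so by excision they agree on $X$. ∎

For $r=0$, formula (3.1) is the tangent construction $[\Psi(x)]=l-2[x]$ on a plane cubic.

**Proof of Theorem A.** Every term of the sum in (3.1) is divisible by $l$, so is supported on a fixed hyperplane section of $X$. The points of $X^\circ$ generate $CH_0(X)$. Applying the Mumford–Bloch–Srinivas theorem to $\Gamma_\Psi-(-2)^{r+1}\Delta_X$ gives $\Psi^*\omega=(-2)^{r+1}\omega$. Taking $\omega\neq0$, the degree follows from
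$$\deg\Psi\int_X\omega\wedge\bar\omega=\int_X\Psi^*\omega\wedge\overline{\Psi^*\omega}=4^{r+1}\int_X\omega\wedge\bar\omega.\qquad∎$$

**Corollary 2.** Let $r\ge2$. If $\gamma_r(x)\in CH_r(G_r)_{\mathbb Q}$ is independent of $x$, then Theorem B holds for this $r$.

*Proof.* Represent $z\in CH_0(X)_{\rm hom}$ by a cycle of degree zero supported on $X^\circ$. With rational coefficients, the sum in (3.1) is independent of $x$. So $\Psi_*z-(-2)^{r+1}z$ is torsion, and it vanishes by Roitman's theorem. ∎

## 4. Planes in a cubic eightfold

In this section $r=2$. Let $\iota:Y\hookrightarrow\mathbb P^9$ be the inclusion and $h\in CH^1(Y)$ the hyperplane class.

**Lemma 3** (Otwinowska [O]). We have $CH_2(Y)_{\mathbb Q}=\mathbb Q\,h^6$. In particular, every plane in $Y$ has class $h^6/3$.

The proof follows the covering method of [ELV] and [O].

*Proof.* Since $3h\cdot\beta=\iota^*\iota_*\beta$ for every cycle $\beta$ on $Y$, we have $h\cdot CH_3(Y)_{\mathbb Q}\subset\mathbb Q\,h^6$.

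Call a plane $\mathbb P(E)\subset Y$ *triple* if there are a $4$-dimensional space $W\supset E$ and a linear form $\lambda$ on $W$, possibly zero, with $\lambda|_E=0$ and $f|_W=\lambda^3$. Whether or not $\lambda$ is zero, we then have
$$3[\mathbb P(E)]=\iota^*[\mathbb P(W)]=h^6.$$
The triple planes form a closed subset $\Sigma\subset X$.

They cover $Y$. To see this, let $[y]\in Y$ and consider the cubic form $f-t^3$ on $V\oplus\mathbb C$. The $4$-dimensional subspaces through $(y,0)$ on which it vanishes correspond to the planes in a subscheme of $\mathbb P^9$ defined by three equations of degrees $1,2,3$. Here $\delta=\delta_-=2$, so such a subspace exists. It does not contain $(0,1)$, so it is the graph of a linear form $\lambda$ on some $W\subset V$, with $f|_W=\lambda^3$ and $\lambda(y)=0$. Any $3$-dimensional $E$ with $y\in E\subset\ker\lambda$ gives a triple plane through $[y]$.

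The universal plane over $\Sigma$ therefore maps onto $Y$, and its group $CH_2\otimes\mathbb Q$ maps onto $CH_2(Y)_{\mathbb Q}$. By the projective bundle formula, that group is generated by fibres and by classes divisible by $h$. Both kinds map into $\mathbb Q\,h^6$. ∎

The next lemma uses the secant construction, through which Galkin–Shinder [GS], Voisin [V4] and Laterveer [L] relate lines on a cubic to pairs of points.

**Lemma 4.** For a plane $P=\mathbb P(E_x)$, the class $\gamma_2(x)=[P^\vee]\in CH_2(G_2)_{\mathbb Q}$ depends only on $[P]\in CH_2(Y)_{\mathbb Q}$.

*Proof.* Let $\sigma:\widehat Y\to Y\times Y$ be the blow-up of the diagonal. A point of $\widehat Y$ consists of two points $L_1,L_2$ of $Y$ and a secant or tangent line $\mathbb P(A)$ through them. The cubic $f|_A$ is divisible by the product of the equations of $L_1$ and $L_2$. So it is a section of the rank two bundle
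$$R=(A/L_1)^*\otimes(A/L_2)^*\otimes A^*.$$
The zero scheme of this section maps to $G_2$, by remembering $A$. Taking the localized top Chern class and pushing forward defines a homomorphism
$$\Phi:CH_4(\widehat Y)\to CH_2(G_2).$$

The strict transform $\widehat P$ of $P\times P$ lies in this zero scheme, so $\Phi[\widehat P]$ is the push-forward of $c_2(R)\cap[\widehat P]$. Now $\widehat P\to P^\vee$ is a $\mathbb P^1\times\mathbb P^1$-bundle. On each fibre, $R$ restricts to $\mathcal O(-1,-1)^{\oplus2}$, whose second Chern class has degree $2$. Hence
$$\Phi[\widehat P]=2[P^\vee].$$

It remains to see that $[\widehat P]$ depends only on $[P]$. The Segre class of the diagonal in $P\times P$ is $c(T_P)^{-1}\cap[P]=(1+h)^{-3}\cap[P]$. So the blow-up formula [F, Theorem 6.7] reads
$$[\widehat P]=\sigma^*([P]\times[P])-\kappa_*\Big\{c(\mathcal E)\cap \rho^*\big((1+h)^{-3}\cap[P]\big)\Big\}_4 .$$
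Here $\kappa$ is the inclusion of the exceptional divisor $\mathbb P(T_Y)$, the map $\rho$ is its projection to $Y$, and $\mathcal E=\rho^*T_Y/\mathcal O(-1)$. The right-hand side depends only on $[P]$. ∎

**Proof of Theorem B for $r=2$.** By Lemmas 3 and 4, the class $\gamma_2(x)$ is independent of $x$. Apply Corollary 2. ∎

This completes the proof of Bai's Theorems A and B.

## 5. All $r\ge2$

This section is independent of Section 4. Chow groups now have rational coefficients.

**Proposition 5.** Let $r\ge2$ and $1\le j\le r$. There are a number $a\ne0$ and classes $\tau_i\in CH^*(G_{i,j})$, for $0\le i<j$, such that for all $x\in X$
$$a\,\gamma_j(x)+\sum_{i<j}p_*\big(\tau_i\cdot q^*\gamma_i(x)\big)=0.\tag{5.1}$$

Since $G_0$ is a point, induction on $j$ then shows that $\gamma_r(x)$ is independent of $x$. By Corollary 2, **this proves Theorem B for every $r\ge2$.**

To obtain (5.1), we expand a class that vanishes for dimension reasons. The expansion uses Voisin's method of stratifying a universal family ([V3]; see also [FLV] and [B]). We compute $a$ by torus localization.

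*Proof.* Fix $E\subset V$ of dimension $r+1$, and let $S$ be the vector space of cubic forms vanishing on $E$. Using the action of $GL(V)$, we may assume $E_x=E$ and $f\in S$. We must then prove (5.1) with $a$ independent of $f$, and with each $\tau_i$ a polynomial, independent of $f$, in the Chern classes of $I$ and $A$.

Choose $A_0\subset E$ of dimension $j$ and a decomposition $V=A_0\oplus V'$. Let $\mathbb C^*$ act with weight $0$ on $A_0$ and weight $1$ on $V'$. This action preserves $E$, so it induces an action on $S$. We use equivariant Chow groups [EG1], and write $\mathbb Q[w]$ for the equivariant Chow ring of a point.

**Step 1: generators.** Put
$$\mathcal G_b=\{(g,A)\in S\times\operatorname{Gr}(b,V):g|_A=0\}.$$
On $S\times M_{i,b}$, take the virtual class of the zero scheme of $g|_A\in K(I,A)$. Multiply it by an equivariant class $\tau$ from $M_{i,b}$ and push it forward to $\mathcal G_b$. Call the result $Z_{i,b}(\tau)$. We allow $i=b$, so that $Z_{j,j}(\tau)=\tau\cap[S\times\operatorname{Gr}(j,E)]$.

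We claim that the classes $Z_{i,j}(\tau)$, for $0\le i\le j$, generate the equivariant Chow group of $\mathcal G_j$. Stratify $\mathcal G_j$ by $i=\dim(A\cap E)$. If $A\cap E=I$, the restriction map $S\to K(I,A)$ is surjective: pull back cubics along a projection $V\to A$ sending $E$ into $I$. So the $i$-th stratum is a vector bundle over an open subset of $M_{i,j}$, and its Chow group consists of pull-backs of classes $\tau$. The class $Z_{i,j}(\tau)$ extends such a pull-back to the closed set $\dim(A\cap E)\ge i$. The claim follows by excision.

Since $M_{i,j}$ is a tower of Grassmann bundles, each $\tau$ is a polynomial in $w$ and the Chern classes of $I$ and $A$.

**Step 2: the relation.** Put
$$s=r+2-j\ge2,\qquad u=v-\tbinom{j+1}2=js+\tbinom{s+1}2,$$
$$\delta=s(u-s)-j\tbinom{s+1}{2}-\tbinom{s+2}3=j\tbinom s2+\tfrac13s(s^2-3s-1).$$
We have $\delta=r-2$ if $s=2$, and $\delta=3j-1$ if $s=3$, and $\delta>0$ if $s\ge4$. Thus $\delta\ge0$. This is where we use $r\ge2$.

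Write $(I,W)$ for a point of $M_{j,r+2}$. We have
$$\dim M_{j,r+2}=j(s-1)+s(v-j-s),$$
$$\operatorname{rk}K(I,W)=\tbinom{j+1}2s+j\tbinom{s+1}2+\tbinom{s+2}3 .$$
The difference of these numbers is $\delta-j$. Hence
$$\Omega=Z_{j,r+2}\big(c_1(W^*)^\delta\big)$$
has dimension $\dim S-j$.

Pull $\Omega$ back to the Grassmann bundle $\operatorname{Gr}(j,W)$ over $\mathcal G_{r+2}$, and push it forward to $\mathcal G_j$. The resulting class $\Gamma$ has dimension $\dim S+j(s-1)$, which is the dimension of $S\times\operatorname{Gr}(j,E)$. By Step 1,
$$\Gamma=a\,[S\times\operatorname{Gr}(j,E)]+\sum_{i<j}Z_{i,j}(\tau_i)\tag{5.2}$$
for some $a\in\mathbb Q$ and some classes $\tau_i$.

Forget the group action, which sets $w=0$, and apply the Gysin map of $\{f\}\hookrightarrow S$. This map commutes with all the operations used above [F, Chapter 6]. It sends $\Omega$ to a class of dimension $-j$, which is zero, so it also sends $\Gamma$ to zero. By (2.1), equation (5.2) becomes (5.1).

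**Step 3: $a\ne0$.** For an equivariant class on $\mathcal G_j$, push it forward to $S\times\operatorname{Gr}(j,V)$ and restrict it to the fixed point $(0,A_0)$. This defines a linear map $\varepsilon$ with values in $\mathbb Q[w]$. By the self-intersection formula,
$$\varepsilon[S\times\operatorname{Gr}(j,E)]=e\big(\operatorname{Hom}(A_0,V/E)\big)=w^{j(v-r-1)}.$$

On $S\times\operatorname{Gr}(j,V)$, each of the other classes in (5.2) becomes the pull-back of a class $\varphi_*\beta$, where $\varphi:M\to\operatorname{Gr}(j,V)$ is an equivariant map from a smooth projective variety. The fixed point $A_0$ is isolated, with all tangent weights equal to $1$. The localization formula [EG2] therefore gives the value of $\varepsilon$ as
$$w^{j(v-j)}\sum_C\int_C\frac{\beta}{e(N_{C/M})},\tag{5.3}$$
where $C$ runs over the fixed components of $M$ lying over $A_0$. Most terms vanish because of the following observation.

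> $(*)$ For $i<j$, the bundle $K(I,A_0)$ on $\operatorname{Gr}(i,A_0)$ has trivial action and rank at least $\binom{i+1}2(j-i)+1>i(j-i)=\dim\operatorname{Gr}(i,A_0)$. So its equivariant top Chern class is zero.

For $Z_{i,j}(\tau_i)$ with $i<j$, we have $M=M_{i,j}$ and $\beta=\tau_i\,e(K(I,A))$. The only component $C$ is $\operatorname{Gr}(i,A_0)$, so $\varepsilon(Z_{i,j}(\tau_i))=0$ by $(*)$.

For $\Gamma$, we have
$$M=\{(I,W,A):(I,W)\in M_{j,r+2},\ A\in\operatorname{Gr}(j,W)\},\qquad\beta=c_1(W^*)^\delta\,e(K(I,W)).$$
On a fixed component over $A_0$, we have $W=A_0\oplus B$ with $B\subset V'$. The weight zero summand of $K(I,W)$ is $K(I\cap A_0,A_0)$. By $(*)$, the component contributes zero unless $I=A_0$.

The remaining component is $\{B\in\operatorname{Gr}(s,V')\}$. Its normal bundle has graded pieces $\operatorname{Hom}(A_0,E/A_0)$ and $\operatorname{Hom}(A_0,B)$, which come from moving $I$ and $A$ respectively. On this component,
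$$e(N_{C/M})=w^{j(r+1-j)}e(B)^j,$$
$$e(K(I,W))=e(B^*)^{\binom{j+1}2}\,e(\operatorname{Sym}^2B^*)^j\,e(\operatorname{Sym}^3B^*).$$
Apply $\varepsilon$ to (5.2), use (5.3), and cancel $w^{j(v-r-1)}$. We obtain
$$a=(-1)^{js}\int_{\operatorname{Gr}(s,V')}c_1(B^*)^\delta\;e(B^*)^{\binom j2}\;e(\operatorname{Sym}^2B^*)^j\;e(\operatorname{Sym}^3B^*).$$

The integrand has degree $s(v-j-s)=\dim\operatorname{Gr}(s,V')$, so this is an ordinary intersection number. The factor $e(B^*)^{\binom j2}$ is the class of $\operatorname{Gr}(s,u)$, because $v-j-\binom j2=u$. Thus $(-1)^{js}a$ is the Plücker degree of the scheme of $(s-1)$-planes in a general intersection of $j$ quadrics and one cubic in $\mathbb P^{u-1}$. That scheme has expected dimension $\delta\ge0$, and
$$(u-1)-2(s-1)-(j+1)=j(s-1)+\tfrac12s(s-3)\ge0.$$
By [DM] it is nonempty of dimension $\delta$. Its degree is therefore positive, and $a\ne0$. ∎

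**Remark.** As Bai observes, Theorem B implies that any two fixed points $x,y$ of $\Psi$ are rationally equivalent: we have $(1-(-2)^{r+1})([x]-[y])=0$, and $CH_0(X)$ is torsion-free. So the closure of the fixed locus is a constant cycle subvariety for every $r\ge2$, as also conjectured in [B].
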